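\documentclass[reqno, a4paper, 10pt]{amsart}
\usepackage{amssymb, array, times}
\usepackage[colorlinks=true, linkcolor=magenta, citecolor=blue]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{propABC}{Proposition}
\renewcommand{\thepropABC}{\Alph{propABC}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ps}{p_{\mathsf S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the exhaustive results for $\Delta^m u=\pm u^\alpha$]
{A short proof of the exhaustive existence and non-existence results for $\Delta^m u=\pm u^\alpha$ in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng\^o, Nguyen, Phan and Ye determined all $n\ge1$, $m\ge1$ and $\alpha\in\R$ for which the equations
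\[
\Delta^m u=\pm u^\alpha\quad\text{in }\R^n
\]
have a positive, or a non-trivial non-negative, classical solution. We give a short, self-contained proof of their classification. In the most delicate range $0\le\alpha\le1$, a single truncation replaces $L^p$ elliptic estimates, Moser's iteration and interpolation. It shows more generally that zero is the only non-negative solution of $-\Delta^m u\ge\min(u,1)$. We also prove the earlier existence and Liouville theorems that the original proof quotes.
\end{abstract}


\maketitle

\section{Introduction}

This paper concerns the solvability of the equations
\begin{equation}\label{eqMAIN}
\Delta^m u=\pm u^\alpha\quad\text{in }\R^n,
\end{equation}
where $m,n\ge1$ are integers and $\alpha\in\R$. Solutions are of class $C^{2m}(\R^n)$. They are required to be positive if $\alpha<0$ and non-negative if $\alpha\ge0$, with the convention $0^0=1$.

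The family \eqref{eqMAIN} contains the Lane--Emden equation and the constant $Q$-curvature equation of conformal geometry. For $m\ge2$ the operator has no maximum principle, and the different ranges of $\alpha$ have been studied by different methods. The picture was completed by Ng\^o, Nguyen, Phan and Ye \cite{NNPY}, who found necessary and sufficient conditions for existence. Our purpose is to give a simpler proof of their theorems.

The main tool is the classical identity obtained by convolving $u$ with a cut-off fundamental solution. At any scale $r$, it writes $u$ as a local average of $u$ plus a local potential of $\Delta^m u$. For $\alpha>1$ we let $r\to\infty$, and the average disappears. For $0\le\alpha\le1$ we work in a ball of radius $R$ and take $r$ much smaller than $R$, so that the potential is negligible in $L^1$. The signs of the intermediate Laplacians $\Delta^iu$ are never needed.

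Section \ref{sec-statement} states the results and compares the proof with earlier work. Section \ref{sec-prelim} contains two lemmas, from which the theorems are derived in Section \ref{sec-proof}. Section \ref{sec-max} recovers the description in \cite{NNPY} of the cases in which a non-trivial solution can vanish somewhere.

\section{Statement of main results}\label{sec-statement}

We set $\ps(m)=(n+2m)/(n-2m)$ if $n>2m$ and $\ps(m)=\infty$ otherwise. When $m=1$, the number $-1/(m-1)$ is read as $-\infty$.

\subsection{Some known results}

The proof in \cite{NNPY} takes two statements from the literature.

\begin{propABC}\label{propA}
If $n\ge3$ and $\alpha<-1/(m-1)$, then $\Delta^mu=-u^\alpha$ has a positive solution in $\R^n$.
\end{propABC}

\begin{propABC}\label{propB}
The equation $(-\Delta)^mu=u^\alpha$ in $\R^n$ has
\begin{itemize}
\item[(i)] no non-trivial non-negative solution if $1<\alpha<\ps(m)$;
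\item[(ii)] a positive solution if $\alpha\ge\ps(m)$.
\end{itemize}
\end{propABC}

Proposition \ref{propA} is due to Kusano, Naito and Swanson \cite{KNS88}. Proposition \ref{propB}(i) is due to Gidas and Spruck \cite{GS81} for $m=1$, to Lin \cite{Lin98} for $m=2$, and to Wei and Xu \cite{WX99} in general; see \cite{MP01} for $n\le2m$. In part (ii) the critical solutions are explicit, and the supercritical case for general $m$ is due to Liu, Guo and Zhang \cite{LGZ06}.

So that no part of the classification rests on a quotation, we prove both propositions, by shortened forms of known methods. For Proposition \ref{propA} we solve a radial integral equation, as in \cite{KNS88}. For Proposition \ref{propB}(i) we use moving spheres in integral form \cite{CLO06, Li04} with a fixed center, as Dai and Qin \cite{DQ23} do, but without their final bootstrap. For Proposition \ref{propB}(ii) we solve a localized problem, apply a Pohozaev identity and rescale. This scheme appears in \cite[Section 2]{ACGW20}; here one application of Schauder's theorem takes the place of a continuum of solutions. A reader who grants Proposition \ref{propB}, as \cite{NNPY} does, may skip \S\ref{sss-sub} and \S\ref{sss-super}.

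\subsection{Exhaustive results for $\Delta^mu=-u^\alpha$ in $\R^n$}

\begin{theorem}[{\cite[Theorem 2.1]{NNPY}}]\label{thmMinus}
Consider the equation $\Delta^mu=-u^\alpha$ in $\R^n$.
\begin{itemize}
\item[(i)] A positive solution exists if and only if either $n\ge3$ and $\alpha<-1/(m-1)$, or $m$ is odd and $\alpha\ge\ps(m)$.
\item[(ii)] For $\alpha\ge0$, a non-trivial non-negative solution exists if and only if $m$ is odd and $\alpha\ge\ps(m)$.
\end{itemize}
\end{theorem}

Table \ref{tabMinus} shows where each case is proved. In both tables, YES means that a positive solution exists, and in all other cases there is no non-trivial solution at all.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
$\alpha<-\frac1{m-1}$ & $-\frac1{m-1}\le\alpha<0$ & $0\le\alpha\le1$ & $\alpha>1$\\
\hline
YES iff $n\ge3$ & NO & NO & YES iff $m$ is odd and $\alpha\ge\ps(m)$\\
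Props.~\ref{propA} and \ref{pro-low} & Prop.~\ref{pro-neg} & Prop.~\ref{pro-sublinear} & Props.~\ref{propB} and \ref{pro-superlinear}\\
\hline
\end{tabular}
\smallskip
\caption{Solvability of $\Delta^mu=-u^\alpha$ in $\R^n$}\label{tabMinus}
\end{table}

The heart of \cite{NNPY} is the range $0\le\alpha\le1$, where the cases $\alpha=0$, $\alpha=1$ and $0<\alpha<1$ are treated separately. The last one uses interior $W^{2m,\ell}$ estimates, an iteration over a sequence of Lebesgue exponents, and an interpolation along a sequence of doubling radii. We know of no other proof for this whole range. Among later works, \cite{DQ23} allows $0<\alpha\le1$ for the associated integral equation, but not for the higher order differential equation, and Le \cite{Le26} treats $\alpha=1$ for odd $m$.

From \cite{NNPY} we keep the polynomial bound for $\int_{B_R}u$, the test-function bound for $\int_{B_R}u^\alpha$, and the idea of comparing $\int_{B_R}u$ at proportional radii. The new step is the pointwise inequality \eqref{key} below. It keeps the whole argument in $L^1$ and handles all $\alpha\in[0,1]$ at once. For $n\le2$ and for $\alpha<0$, our arguments are condensed versions of those in \cite{NNPY}.

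\subsection{Exhaustive results for $\Delta^mu=u^\alpha$ in $\R^n$}

\begin{theorem}[{\cite[Theorem 2.2]{NNPY}}]\label{thmPlus}
Consider the equation $\Delta^mu=u^\alpha$ in $\R^n$.
\begin{itemize}
\item[(i)] A positive solution exists if and only if either $\alpha\le1$, or $m$ is even and $\alpha\ge\ps(m)$.
\item[(ii)] For $\alpha\ge0$, a non-trivial non-negative solution exists if and only if either $\alpha\le1$, or $m$ is even and $\alpha\ge\ps(m)$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
\hline
$\alpha\le1$ & $\alpha>1$\\
\hline
YES & YES iff $m$ is even and $\alpha\ge\ps(m)$\\
Prop.~\ref{pro-exist} & Props.~\ref{propB} and \ref{pro-superlinear}\\
\hline
\end{tabular}
\smallskip
\caption{Solvability of $\Delta^mu=u^\alpha$ in $\R^n$}\label{tabPlus}
\end{table}

For $\alpha>1$, the equation $(-\Delta)^mu=-u^\alpha$ is excluded in \cite{NNPY} by a backward induction on the signs of $(-\Delta)^iu$. We treat both signs in \eqref{eqMAIN} together by a representation formula. Deducing such a formula from the decay of averages is an idea of Caristi, D'Ambrosio and Mitidieri \cite{CDM08}, which Ng\^o and Ye \cite{NY22} applied to $(-\Delta)^mu=|x|^\sigma u^p$. The formula also gives the main part of the following complement to the theorems.

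\begin{proposition}[{\cite[Propositions 2.1 and 2.2]{NNPY}}]\label{pro-max}
Let $\alpha\ge0$. Then \eqref{eqMAIN} has a non-trivial non-negative solution vanishing at some point if and only if the sign is $+$, $\alpha\le1$, and $(\alpha,m)\ne(1,1)$.
\end{proposition}

\section{Preliminaries}\label{sec-prelim}

We write $B_r(x)$ for an open ball and $B_r=B_r(0)$. The positive constants $C$ and $c$ may depend on $m$, $n$, $\alpha$ and a given solution, but not on points, radii or the parameter $\eps$. Fix a radial, radially non-increasing function $\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$.

Let $\Gamma$ be the standard fundamental solution of $(-\Delta)^m$; see \cite{ACL83}. It is a constant multiple of $|x|^{2m-n}\log|x|$ if $n$ is even and $n\le2m$, and of $|x|^{2m-n}$ otherwise. It is positive if $n>2m$, and its derivatives of order less than $2m$ are locally integrable. For $r>0$ put
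\[
K_r(x)=r^{2m-n}(\psi\Gamma)(x/r).
\]
This kernel is supported in $B_{2r}$, and $\|K_r\|_{L^1}=Cr^{2m}$.

\begin{lemma}\label{lem-local}
Let $u,f\in C(\R^n)$ satisfy $(-\Delta)^mu=f$ in the sense of distributions. Then the following hold, with $C$ independent of $u$ and $f$.
\begin{itemize}
\item[(i)] For all $x\in\R^n$ and $r>0$,
\[
|u(x)-K_r*f(x)|\le Cr^{-n}\int_{B_{2r}(x)}|u|.
\]
\item[(ii)] We have $u\in C^1$ and $\|\nabla u\|_\infty\le C(\|u\|_\infty+\|f\|_\infty)$. If $f\in C^1$, then $u\in C^{2m}$.
\end{itemize}
\end{lemma}

\begin{proof}
The distribution $\phi=\delta_0-(-\Delta)^m(\psi\Gamma)$ vanishes in $B_1$ and is smooth away from $0$, so $\phi\in C_c^\infty(B_2)$. By scaling, $\delta_0=(-\Delta)^mK_r+\phi_r$ with $\phi_r=r^{-n}\phi(\cdot/r)$. Convolution with $u$ gives the identity of continuous functions
\[
u=K_r*f+\phi_r*u,
\]
and (i) follows. For (ii), differentiate this identity with $r=1$. In $K_1*f$, up to $2m-1$ derivatives can be put on $K_1$, and one more on $f$ if $f\in C^1$.
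\end{proof}

For $g\in C[0,\infty)$ define
\[
Ig(r)=\int_0^rs^{1-n}\int_0^st^{n-1}g(t)\,dt\,ds.
\]
The function $Ig(|x|)$ is of class $C^2$, with Laplacian $g(|x|)$. The operator $I$ preserves order, and $I^j1$ is a positive multiple of $r^{2j}$. If $\overline w(r)$ denotes the average of $w\in C^2(\R^n)$ over $\partial B_r$, then $\overline w=w(0)+I(\overline{\Delta w})$ by the divergence theorem.

\begin{lemma}\label{lem-growth}
Let $u\in C^{2m}(\R^n)$ satisfy $u\ge0$ and $f:=-\Delta^mu\ge0$. Then
\begin{equation}\label{growth}
\int_{B_R}u\le CR^{n+2m-2}\quad\text{for }R\ge1,
\end{equation}
and
\begin{equation}\label{finite}
\int_0^\infty s^{1-n}\Big(\int_{B_s}f\Big)\,ds<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Applying the formula for $\overline w$ repeatedly gives Pizzetti's expansion
\[
\overline u+I^m\overline f=\sum_{j=0}^{m-1}\Delta^ju(0)\,I^j1\le C(1+r^{2m-2}).
\]
Both terms on the left are non-negative, and the bound on the first gives \eqref{growth}. If $g$ is non-negative and non-decreasing, then so is $Ig$, and $Ig(2r)\ge cr^2g(r)$. Using this $m-1$ times, starting from $g=I\overline f$, we get
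\[
cr^{2m-2}I\overline f(r)\le I^m\overline f(2^{m-1}r)\le Cr^{2m-2}\quad\text{for }r\ge1.
\]
Thus $I\overline f$ is bounded, which is \eqref{finite}.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

Theorems \ref{thmMinus} and \ref{thmPlus} follow from the propositions listed in Tables \ref{tabMinus} and \ref{tabPlus}, all of which are proved in this section. For the last column of each table, note that \eqref{eqMAIN} reads $(-\Delta)^mu=\pm(-1)^mu^\alpha$.

\subsection{Non-existence results for $\Delta^mu=-u^\alpha$}

\subsubsection{For dimensions 1 and 2}

\begin{proposition}\label{pro-low}
If $n\le2$, then $\Delta^mu=-u^\alpha$ has no non-trivial solution for any $\alpha\in\R$.
\end{proposition}

\begin{proof}
Otherwise $s^{1-n}\int_{B_s}u^\alpha\ge c/s$ for large $s$, contrary to \eqref{finite}.
\end{proof}

\subsubsection{For negative values of $\alpha$}

\begin{proposition}\label{pro-neg}
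If $-1/(m-1)\le\alpha<0$, then $\Delta^mu=-u^\alpha$ has no positive solution.
\end{proposition}

\begin{proof}
Otherwise Jensen's inequality and \eqref{growth} give, for $s\ge1$,
\[
\frac1{|B_s|}\int_{B_s}u^\alpha\ge\Big(\frac1{|B_s|}\int_{B_s}u\Big)^\alpha\ge cs^{(2m-2)\alpha}\ge cs^{-2}.
\]
Again $s^{1-n}\int_{B_s}u^\alpha\ge c/s$, contrary to \eqref{finite}.
\end{proof}

\subsubsection{For $0\le\alpha\le1$}

In this range $u^\alpha\ge\min(u,1)$, so it suffices to prove the following.

\begin{proposition}\label{pro-sublinear}
If $u\in C^{2m}(\R^n)$ is non-negative and $-\Delta^mu\ge\min(u,1)$, then $u\equiv0$.
\end{proposition}

\begin{proof}
Put $f=-\Delta^mu$ and $F(R)=\int_{B_R}u$. Let $R\ge1$ and $0<\eps<1/2$. Lemma \ref{lem-local}(i) with $r=\eps R$ and the bound \eqref{growth} give
\[
u\le L+|K_{\eps R}|*f\quad\text{in }B_R,\qquad\text{where }L=C\eps^{-n}R^{2m-2}\ge1.
\]
We truncate $u$ at the level $L$. Since $\min(u,L)\le L\min(u,1)\le Lf$,
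\begin{equation}\label{key}
u=\min(u,L)+(u-L)_+\le Lf+|K_{\eps R}|*f\quad\text{in }B_R.
\end{equation}
Integration over $B_R$ yields $F(R)\le\big(L+C(\eps R)^{2m}\big)\int_{B_{2R}}f$. On the other hand,
\[
\int_{B_{2R}}f\le\int f\,\psi\Big(\frac{x}{2R}\Big)\,dx=-\int u\,\Delta^m\Big[\psi\Big(\frac{x}{2R}\Big)\Big]\,dx\le CR^{-2m}F(4R).
\]
Hence
\[
F(R)\le C\big(\eps^{-n}R^{-2}+\eps^{2m}\big)F(4R).
\]
Fixing $\eps$ small, we obtain $F(R)\le4^{-n-2m}F(4R)$ for all large $R$. For such $R$, by \eqref{growth},
\[
\frac{F(R)}{R^{n+2m}}\le\frac{F(4^kR)}{(4^kR)^{n+2m}}\le\frac{C}{(4^kR)^2}\to0\quad\text{as }k\to\infty.
\]
Therefore $u\equiv0$.
\end{proof}

\subsection{Non-existence results for $\alpha>1$}

\subsubsection{Reduction to an integral equation}

\begin{proposition}\label{pro-superlinear}
Let $\alpha>1$ and $\sigma\in\{1,-1\}$, and let $u$ be a non-trivial non-negative solution of $(-\Delta)^mu=\sigma u^\alpha$. Then $n>2m$, $\sigma=1$, and $u=\Gamma*u^\alpha>0$ everywhere.
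\end{proposition}

\begin{proof}
We begin with the usual test-function estimate \cite{MP01}. Let $\theta=2m/(\alpha-1)$, fix an integer $k\ge\alpha\theta$, and put $\zeta=\psi(\cdot/R)^k$. Then $|\Delta^m\zeta|\le CR^{-2m}\zeta^{1/\alpha}$, because $k-2m\ge k/\alpha$. By the equation and H\"older's inequality,
\[
\int u^\alpha\zeta\le CR^{-2m}\int u\zeta^{1/\alpha}\le CR^{-2m+n(1-1/\alpha)}\Big(\int u^\alpha\zeta\Big)^{1/\alpha}.
\]
Consequently
\begin{equation}\label{decay}
\int_{B_R}u^\alpha\le CR^{n-\alpha\theta}\quad\text{and}\quad\int_{B_R}u\le CR^{n-\theta}\qquad\text{for all }R>0.
\end{equation}
As $u\not\equiv0$, the first bound forces $n\ge\alpha\theta>2m$. Thus $\Gamma>0$, and $K_r=\psi(\cdot/r)\Gamma$ increases to $\Gamma$ as $r\to\infty$. By the second bound, the right-hand side in Lemma \ref{lem-local}(i) tends to $0$. Monotone convergence gives $u=\sigma\,\Gamma*u^\alpha$ everywhere, whence $\sigma=1$ and $u>0$.
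\end{proof}

\subsubsection{For subcritical $\alpha$}\label{sss-sub}

\begin{proof}[Proof of Proposition \ref{propB}(i)]
Suppose that $u$ is a non-trivial non-negative solution. By Proposition \ref{pro-superlinear}, $\nu:=n-2m>0$ and $u=\Gamma*u^\alpha>0$. By assumption, $\tau:=n+2m-\alpha\nu>0$. For $\lambda>0$ and $x\ne0$, put $x^\lambda=\lambda^2x/|x|^2$ and define the Kelvin transforms
\[
u_\lambda(x)=(\lambda/|x|)^\nu u(x^\lambda),\qquad\Gamma_\lambda(x,y)=(\lambda/|x|)^\nu\,\Gamma(x^\lambda-y).
\]
The identity
\[
\lambda^{-2}|x|^2|x^\lambda-y|^2=|x-y|^2+\lambda^{-2}(\lambda^2-|x|^2)(\lambda^2-|y|^2)
\]
shows that $\Gamma_\lambda$ is symmetric, and that $0<\Gamma_\lambda(x,y)<\Gamma(x-y)$ for $x,y\in B_\lambda\setminus\{0\}$. Substituting $y\mapsto y^\lambda$ in the part of $\Gamma*u^\alpha$ outside $B_\lambda$, we find
\[
u(x)=\int_{B_\lambda}\Big[\Gamma(x-y)u(y)^\alpha+\Gamma_\lambda(x,y)(\lambda/|y|)^\tau u_\lambda(y)^\alpha\Big]dy.
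\]
The Kelvin transform in $x$ exchanges the two kernels. Therefore
\begin{equation}\label{kelvin}
u_\lambda(x)-u(x)=\int_{B_\lambda}\big[\Gamma(x-y)-\Gamma_\lambda(x,y)\big]\big[(\lambda/|y|)^\tau u_\lambda(y)^\alpha-u(y)^\alpha\big]dy.
\end{equation}

Let $N_\lambda=\{x\in B_\lambda\setminus\{0\}:u_\lambda(x)<u(x)\}$. If this set is not empty, then $M=\sup_{N_\lambda}(u-u_\lambda)$ is positive and finite. For $x\in N_\lambda$, formula \eqref{kelvin} and the mean value theorem give
\[
u(x)-u_\lambda(x)\le\alpha M\Big(\sup_{B_\lambda}u^{\alpha-1}\Big)\int_{N_\lambda}\Gamma(x-y)\,dy.
\]
The last integral is at most that over the ball of the same volume centered at $x$, namely $C|N_\lambda|^{2m/n}$. Taking the supremum over $x$ and dividing by $M$, we get
\begin{equation}\label{gap}
|N_\lambda|^{2m/n}\sup_{B_\lambda}u^{\alpha-1}\ge c\quad\text{whenever }N_\lambda\ne\emptyset.
\end{equation}
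So the set $\Lambda=\{\lambda>0:N_\lambda=\emptyset\}$ contains all small $\lambda$. It is closed in $(0,\infty)$ by continuity. If $\lambda\in\Lambda$, then \eqref{kelvin} and $\tau>0$ give $u_\lambda>u$ in $B_\lambda\setminus\{0\}$. By dominated convergence, $|N_\mu|\to0$ as $\mu\to\lambda$, and \eqref{gap} shows that $\Lambda$ is open. Hence $\Lambda=(0,\infty)$.

For $|z|>1$, the inequality $u_\lambda(x)\ge u(x)$ with $x=z/|z|$ and $\lambda=|z|^{1/2}$ gives $u(z)\ge|z|^{-\nu/2}\min_{\partial B_1}u$. By \eqref{decay} this forces $\theta\le\nu/2$, that is, $\alpha\ge\ps(m)$, a contradiction.
\end{proof}

\subsection{Existence results}

\subsubsection{For $\alpha\le1$}

\begin{proposition}\label{pro-exist}
For every $\alpha\le1$, the equation $\Delta^mu=u^\alpha$ has a positive solution.
\end{proposition}

\begin{proof}[Proof of Propositions \ref{pro-exist} and \ref{propA}]
Let $Tu=h\pm I^m(u^\alpha)$, where $h$ is an even polynomial in $r$ of degree less than $2m$. Suppose that $T$ maps $\{u\in C[0,\infty):a\le u\le b\}$ into itself, for some continuous functions $1\le a\le b$. The function $t^\alpha$ is $|\alpha|$-Lipschitz on $[1,\infty)$, and
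\begin{equation}\label{volterra}
0\le Ig(r)\le\int_0^r\int_0^sg(t)\,dt\,ds\quad\text{for }g\ge0.
\end{equation}
Hence $|T^{k+1}a-T^ka|\le\frac{|\alpha|^kR^{2mk}}{(2mk)!}\max_{[0,R]}b$ on $[0,R]$, and $T^ka$ converges locally uniformly to a fixed point $u\ge1$. The function $u(|x|)$ solves \eqref{eqMAIN} in the sense of distributions, and it is of class $C^{2m}$ by Lemma \ref{lem-local}(ii). It remains to choose $h$, $a$ and $b$.

For the plus sign, take $h=a=1$ and $b=\cosh r$. By \eqref{volterra}, $Ib\le b-1$. So $1\le u\le b$ implies $0\le I^m(u^\alpha)\le I^mb\le b-1$, that is, $1\le Tu\le b$.

For the minus sign, let $n\ge3$ and $(2m-2)\alpha<-2$. Take
\[
a=1+I^{m-1}1,\qquad M=\frac1{n-2}\int_0^\infty t\,a(t)^\alpha\,dt<\infty,\qquad h=b=(1+M)a.
\]
If $u\ge a$, then $I(u^\alpha)\le I(a^\alpha)\le M$ by Fubini's theorem. So $0\le I^m(u^\alpha)\le Ma$, that is, $a\le Tu\le b$.
\end{proof}

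\subsubsection{For critical and supercritical $\alpha$}\label{sss-super}

\begin{proof}[Proof of Proposition \ref{propB}(ii)]
Here $n>2m$. Let $X\subset C(\overline{B_2})$ be the closed convex set of radial, radially non-increasing functions with values in $[0,1]$. For $0<\eps<1$ and $v\in X$, put
\[
Sv=\Gamma*\big[(v^\alpha+\eps)\psi\big].
\]
As a convolution of two non-negative, radial, radially non-increasing functions, $Sv$ has the same three properties. Moreover $c\eps\le Sv(0)\le C$ and $|\nabla Sv|\le C$. Thus $v\mapsto Sv/Sv(0)$ maps $X$ continuously into a compact subset of $X$, and it has a fixed point $v_\eps$ by Schauder's theorem. Define $\rho_\eps\in(0,C]$ by $\rho_\eps^{2m}=Sv_\eps(0)$, and let $u_\eps(x)=\rho_\eps^{-2m}Sv_\eps(\rho_\eps x)$ for $x\in\R^n$. A change of variables gives
\begin{equation}\label{approx}
u_\eps=\Gamma*\big[(u_\eps^\alpha+\eps)\,\psi(\rho_\eps\,\cdot)\big],\qquad0<u_\eps\le u_\eps(0)=1.
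\end{equation}
By Lemma \ref{lem-local}(ii), the functions $u_\eps$ are uniformly Lipschitz. So along a sequence $\eps\to0$ we have $\rho_\eps\to\rho\ge0$ and $u_\eps\to u$ locally uniformly. The limit satisfies $u\ge0$, $u(0)=1$ and
\[
(-\Delta)^mu=f:=\eta u^\alpha,\qquad\eta=\psi(\rho\,\cdot),
\]
in the sense of distributions. By Lemma \ref{lem-local}(ii) again, $u\in C^1$, hence $f\in C^1$ and $u\in C^{2m}$.

Suppose that $\rho>0$. Then the brackets in \eqref{approx} are supported in a fixed ball, so $u=\Gamma*f>0$. Symmetrizing in $x$ and $y$ and using the homogeneity of $\Gamma$, we obtain Pohozaev's identity
\[
\int f\,x\cdot\nabla u=\frac12\iint(x-y)\cdot\nabla\Gamma(x-y)f(x)f(y)\,dx\,dy=-\frac{n-2m}2\int\eta u^{\alpha+1}.
\]
On the other hand, $x\cdot\nabla\eta$ is non-positive and not identically zero, so an integration by parts gives
\[
\int f\,x\cdot\nabla u=-\frac1{\alpha+1}\int(n\eta+x\cdot\nabla\eta)u^{\alpha+1}>-\frac n{\alpha+1}\int\eta u^{\alpha+1}.
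\]
Thus $(n-2m)(\alpha+1)<2n$, contrary to $\alpha\ge\ps(m)$. Therefore $\rho=0$ and $\eta\equiv1$. So $u$ solves $(-\Delta)^mu=u^\alpha$, and it is positive by Proposition \ref{pro-superlinear}.
\end{proof}

This completes the proof of Theorems \ref{thmMinus} and \ref{thmPlus}.

\section{Maximum principle type result}\label{sec-max}

\begin{proof}[Proof of Proposition \ref{pro-max}]
For $\alpha>1$, non-trivial non-negative solutions are positive by Proposition \ref{pro-superlinear}. For the minus sign and $0\le\alpha\le1$, there are none by Proposition \ref{pro-sublinear}. For $\Delta u=u$, they are positive by the strong maximum principle.

In the remaining cases there are explicit solutions vanishing on $\{x_1=0\}$. If $0\le\alpha<1$, take $u=A|x_1|^\beta$ with $\beta=2m/(1-\alpha)$ and $A^{\alpha-1}=\beta(\beta-1)\cdots(\beta-2m+1)$. If $\alpha=1$ and $m\ge2$, take $u=\sum_{k\ge0}x_1^{2mk+2}/(2mk+2)!$.
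\end{proof}

\begin{thebibliography}{ACGW20}

\bibitem[ACGW20]{ACGW20}
W. Ao, H. Chan, M.d.M. Gonz\'alez and J. Wei, \emph{Bound state solutions for the supercritical fractional Schr\"odinger equation}, Nonlinear Anal. \textbf{193} (2020), 111448; arXiv:1805.02915.

\bibitem[ACL83]{ACL83}
N. Aronszajn, T.M. Creese and L.J. Lipkin, \emph{Polyharmonic functions}, Clarendon Press, Oxford, 1983.

\bibitem[CDM08]{CDM08}
G. Caristi, L. D'Ambrosio and E. Mitidieri, \emph{Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math. \textbf{76} (2008), 27--67.

\bibitem[CLO06]{CLO06}
W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006), 330--343.

\bibitem[DQ23]{DQ23}
W. Dai and G. Qin, \emph{Liouville type theorems for fractional and higher order H\'enon--Hardy type equations via the method of scaling spheres}, Int. Math. Res. Not. (2023), 9001--9070; arXiv:1810.02752.

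\bibitem[GS81]{GS81}
B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981), 525--598.

\bibitem[KNS88]{KNS88}
T. Kusano, M. Naito and C.A. Swanson, \emph{Radial entire solutions of even order semilinear elliptic equations}, Canad. J. Math. \textbf{40} (1988), 1281--1300.

\bibitem[Le26]{Le26}
P. Le, \emph{The polyharmonic H\'enon--Lane--Emden conjecture}, preprint, 2026; arXiv:2611.02448.

\bibitem[Li04]{Li04}
Y.Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. \textbf{6} (2004), 153--180.

\bibitem[Lin98]{Lin98}
C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206--231.

\bibitem[LGZ06]{LGZ06}
J. Liu, Y. Guo and Y. Zhang, \emph{Existence of positive entire solutions for polyharmonic equations and systems}, J. Partial Differential Equations \textbf{19} (2006), 256--270.

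\bibitem[MP01]{MP01}
E. Mitidieri and S.I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem[NNPY20]{NNPY}
Q.A. Ng\^o, V.H. Nguyen, Q.H. Phan and D. Ye, \emph{Exhaustive existence and non-existence results for some prototype polyharmonic equations in the whole space}, J. Differential Equations \textbf{269} (2020), 11621--11645; arXiv:1802.05956.

\bibitem[NY22]{NY22}
Q.A. Ng\^o and D. Ye, \emph{Existence and non-existence results for the higher order Hardy--H\'enon equations revisited}, J. Math. Pures Appl. \textbf{163} (2022), 265--298; arXiv:2007.09652.

\bibitem[WX99]{WX99}
J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. \textbf{313} (1999), 207--228.

\end{thebibliography}

\end{document}
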